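# The integral Chern class of the logarithmic tangent bundle of a normal crossings symplectic divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tehrani, McLean and Zinger computed the rational Chern class of the logarithmic tangent bundle of a normal crossings symplectic divisor, and showed that their formula can fail over the integers. We prove an exact integral formula for every such divisor. We also compute the K-theory class of the bundle, which determines it up to isomorphism. Finally, in each dimension we find the least integer that annihilates the error in the rational formula.

## 1. Introduction

An *NC pair* $(X,V)$ means one of the following, in the sense of [TMZ]:

- a symplectic manifold with a normal crossings (NC) symplectic divisor;
- an almost complex manifold with an NC divisor and a compatible regularization;
- a complex manifold with an NC divisor.

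The manifold $X$ need not be compact. Cohomology has integer coefficients unless stated otherwise. Let $V^{(k)}$ be the set of points lying on at least $k$ local branches of $V$. The *depth* of $V$ is the largest $k$ with $V^{(k)}\neq\emptyset$. Put
$$v(V)=1+\mathrm{PD}[V^{(1)}]+\mathrm{PD}[V^{(2)}]+\cdots .$$

### The known result

The main theorem of Tehrani, McLean and Zinger [TMZ, Theorem 1.2] constructs the complex vector bundle $TX(-\log V)$ for an NC symplectic divisor. It shows that the bundle is a deformation invariant, describes its change when a *smooth* divisor is added to $V$, and proves
$$c\big(TX(-\log V)\big)=\frac{c(TX)}{v(V)}\qquad\text{in }H^*(X;\mathbb Q).\tag{1}$$
They prove (1) over $\mathbb Z$ when $V$ has simple crossings. In [TMZ, §7] they give an 8-dimensional example in which it fails by 2-torsion. To my knowledge these are the best previous results for symplectic divisors.

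### New results

Let $Y_k$ be the manifold of pairs $(x,I)$, where $x\in X$ and $I$ is an unordered set of $k$ branches of $V$ at $x$. The projection $j_k:Y_k\to X$ is a proper cooriented immersion, and $j_{k*}1=\mathrm{PD}[V^{(k)}]$. In particular $Y_0=X$, and $j_1$ is the normalization $\iota:\widetilde V\to X$. Let $N$ be the normal line bundle of $\iota$.

Let $P_k\to Y_k$ be the flat permutation bundle with fibre $\mathbb C^I$ at $(x,I)$. Define
$$\widehat v(V)=\sum_{k\ge0}j_{k*}\big(c(P_k)^{-1}\big).$$

**Theorem A.** *For every NC pair,*
$$c\big(TX(-\log V)\big)=\frac{c(TX)}{\widehat v(V)}\qquad\text{in }H^*(X;\mathbb Z).$$

The positive-degree Chern classes of $P_k$ are torsion, and $P_k$ is trivial for simple crossings. So Theorem A contains both Chern class statements of [TMZ].

Write $\delta(V)=\widehat v(V)-v(V)=\sum_m\delta_m$, with $\delta_m\in H^{2m}(X)$. Since $2c_1(P_k)=0$, the first corrections are
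$$\delta_1=\delta_2=0,\qquad \delta_3=j_{2*}c_1(P_2),\qquad \delta_4=j_{2*}\big(c_1(P_2)^2\big)+j_{3*}c_1(P_3).$$

**Theorem B.** *For every NC pair, the following hold in topological K-theory:*
$$[TX(-\log V)]=[TX]-\iota_![N],\qquad [TX(-\log V)^*]=[T^*X]+\iota_!1 .$$
*The isomorphism class of $TX(-\log V)$ depends only on the complex bundle $TX$ and the complex cobordism class $[\iota]\in MU^2(X)$. If $V$, $V'$ and $V\cup V'$ are NC divisors, and $V,V'$ have no common branch, then*
$$TX(-\log(V\cup V'))\oplus TX\;\cong\; TX(-\log V)\oplus TX(-\log V').$$

This strengthens deformation invariance to cobordism invariance. It also extends the addition formula of [TMZ] to singular $V'$.

Next, let $\Delta=c(TX)/v(V)-c(TX(-\log V))$ be the integral error in (1). With $\varphi$ denoting Euler's function, put
$$M(m,r)=\operatorname{lcm}\{\,q:\ q\text{ a prime power},\ q\le r,\ q+\varphi(q)\le m\,\},$$
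where the empty lcm is 1.

**Theorem C.** *Let $m,n,r\ge1$.*

*(a) If $V$ has depth at most $r$, then $M(m,r)\Delta$ vanishes in degrees $\le 2m$. If also $\dim_{\mathbb R}X=2n$, then $M(n-1,r)\Delta=0$.*

*(b) An integer that annihilates $\Delta$ for all NC symplectic divisors of depth at most $r$ in closed connected symplectic $2n$-manifolds is a multiple of $M(n-1,r)$.*

*(c) An integer that annihilates $\Delta$ in degrees $\le2m$ for all NC divisors of depth at most $r$ in smooth complex projective varieties is a multiple of $M(m,r)$.*

With no restriction on depth, the optimal constants begin as follows.

| $n$ | 1–3 | 4–5 | 6 | 7–9 | 10–12 | 13 | 14–15 | 16–21 |
|---|---|---|---|---|---|---|---|---|
| $M(n-1,n)$ | 1 | 2 | 6 | 12 | 60 | 120 | 840 | 2520 |

Thus (1) always holds over $\mathbb Z$ in real dimension at most 6. For every prime $p$, it holds over $\mathbb Z_{(p)}$ in real dimension less than $4p$, and it fails over $\mathbb Z_{(p)}$ for some closed symplectic $4p$-manifold.

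Section 7 gives the corresponding integral and sharp forms of the blowup formula [TMZ, Corollary 1.4].

### Related work

For complex algebraic pairs, Theorem A can also be deduced from the additivity of Chern–Schwartz–MacPherson classes and their description by logarithmic tangent bundles, due to Aluffi [A] and Goresky–Pardon [GP]. For holomorphic pairs, the identities in Theorem B are the topological form of the residue sequence. I claim no novelty for those cases. Those arguments use an algebraic or holomorphic structure, whereas the proofs here are topological. Theorem C appears to be new even for projective varieties.

Chern classes of permutation bundles also occur in Fulton and MacPherson's formula for direct images under coverings [FM]. Lemma 5.1 is a variant of the bounds of Eckmann and Mislin [EM]. The examples in Section 6 combine the example of [TMZ, §7] with the Godeaux–Serre construction of free actions on complete intersections.

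## 2. Normal crossings homomorphisms

We use only the local form of the map $TX(-\log V)\to TX$.

**Definition.** Let $E,F$ be complex vector bundles of rank $n$ on an oriented manifold $X$. A smooth homomorphism $a:E\to F$ is *NC* if every point has a neighbourhood $U$, a submersion $(z_1,\dots,z_s):U\to\mathbb C^s$ with $0\le s\le n$, and frames $(e_i)$ of $E|_U$ and $(f_i)$ of $F|_U$, in which
$$a=\operatorname{diag}(z_1,\dots,z_s,1,\dots,1).\tag{2}$$
We call these data a *chart*.

Put $V=\{\det a=0\}$. Its branches are the germs of the sets $\{z_i=0\}$. They do not depend on the chart, being the closures of the local components of the corank-one locus. Define $j_k:Y_k\to X$ and $\iota:\widetilde V\to X$ as before. Over a chart,
$$Y_k=\bigsqcup_{|I|=k}\{z_i=0\text{ for all }i\in I\}.$$

Along $\{z_i=0\}$, consider the line $\mathbb Ce_i\subset E$ and the quotient line $F/\operatorname{span}(f_j:j\ne i)$. On a dense subset of the branch they are the kernel and cokernel of $a$. By continuity they do not depend on the chart. So they define line bundles $K$ and $C$ on $\widetilde V$, and
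$$\ker a_x=\bigoplus_{b\in\iota^{-1}(x)}K_b,\qquad \operatorname{coker}a_x=\bigoplus_{b\in\iota^{-1}(x)}C_b.\tag{3}$$

The normal derivative of $a$, given locally by $dz_i$, is an isomorphism
$$N\cong\operatorname{Hom}_{\mathbb C}(K,C).\tag{4}$$
It gives $N$ a complex structure and coorients every $j_k$. Let $K_k\subset j_k^*E$ be the rank $k$ subbundle with fibre $\bigoplus_{b\in I}K_b$ at $(x,I)$.

**Lemma 2.1.** *For an NC pair, the natural map $a:TX(-\log V)\to TX$ is NC, with the given branches and coorientations. The line bundle $K$ is trivial, and hence $K_k\cong P_k$.*

*Proof.* In the symplectic case, the bundle is defined by deforming the symplectic form until it admits a regularization, and then choosing a compatible almost complex structure. This changes neither the cooriented divisor nor the isomorphism class of $TX$. So the symplectic case reduces to the almost complex case.

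We recall the construction in [TMZ, §§3.3, 4.3]. Near a point where exactly the branches $V_i$, $i\in I$, meet, the regularization identifies $X$ with a neighbourhood of the zero section of
$$\pi:\bigoplus_{i\in I}N_i\longrightarrow V_I=\bigcap_{i\in I}V_i.$$
Here $N_i$ is the normal line bundle of $V_i$, and $V_i$ becomes $\{v_i=0\}$. The connections in the regularization identify $TX$, as a complex bundle, with $\pi^*TV_I\oplus\bigoplus_i\pi^*N_i$. By definition $TX(-\log V)$ is $\pi^*TV_I\oplus\mathbb C^I$ there, and at the point $(v_i)$,
$$a\big(w,(c_i)\big)=\big(w,(c_iv_i)\big).$$
Local trivializations of $TV_I$ and the $N_i$ give (2).

Along $V_i$, the line $K$ is spanned by the $i$-th basis vector of $\mathbb C^I$. The transition maps of the construction send this vector to the basis vector labelled by the same branch. These vectors therefore trivialize $K$.

In the complex case, use the frames $z_i\partial_{z_i}$ $(i\le s)$, $\partial_{z_i}$ $(i>s)$ and $\partial_{z_i}$ $(i\le n)$. The form $dz_i/z_i$ trivializes $K$ along $\{z_i=0\}$. Replacing $z_i$ by $uz_i$, with $u$ a unit, adds the ordinary form $du/u$, which vanishes on $\ker a$. So this trivialization is global. ∎

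## 3. The integral formula

By Lemma 2.1, Theorem A is a special case of the following result.

**Theorem 3.1.** *For every NC homomorphism $a:E\to F$,*
$$c(F)=\sum_k j_{k*}\,c(j_k^*E/K_k)=c(E)\sum_k j_{k*}\big(c(K_k)^{-1}\big).$$

*Proof.* The second equality follows from the Whitney and projection formulas. Put $Q_k=j_k^*E/K_k$, a bundle of rank $n-k$.

**Step 1: the top Chern class.** We show that
$$c_n(F)=\sum_k j_{k*}c_{n-k}(Q_k).\tag{5}$$

Let $\pi:W\to X$ be the total space of $E$. Let $\sigma$ be the section $w\mapsto a(w)$ of $\pi^*F$, and let $Z$ be its zero set. The pullback of the Thom class by $\sigma$ is a class $\varepsilon\in H^{2n}(W,W\setminus Z)$ that maps to $\pi^*c_n(F)$.

Let $g_k$ be the composition
$$\operatorname{Tot}(K_k)\hookrightarrow\operatorname{Tot}(j_k^*E)\longrightarrow W.$$
The first map includes the transverse zero set of the tautological section of the pullback of $Q_k$. The second is the base change of $j_k$ by $\pi$. Thus $g_k$ is a proper cooriented immersion of real codimension $2n$, and
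$$g_{k*}1=\pi^*j_{k*}c_{n-k}(Q_k)\quad\text{in }H^{2n}(W).$$
The image of $g_k$ lies in $Z$, and $\pi^*$ is an isomorphism. It therefore suffices to prove
$$\varepsilon=\sum_k g_{k*}1\quad\text{in }H^{2n}(W,W\setminus Z).\tag{6}$$

In a chart, with fibre coordinates $w_1,\dots,w_n$,
$$\sigma=(z_1w_1,\dots,z_sw_s,w_{s+1},\dots,w_n).$$
So $Z$ is locally the union of the submanifolds
$$Z_I=\{z_i=0\ (i\in I),\ \ w_j=0\ (j\notin I)\},\qquad I\subset\{1,\dots,s\}.$$
Those with $|I|=k$ are exactly the sheets of $g_k$, and the displayed equations give their coorientations.

A point of $Z$ lies on $2^t$ sheets, where $t$ is the number of $i\le s$ with $z_i=w_i=0$. The points with a given $t$ form a submanifold of codimension $2n+2t$. The set $\Sigma$ of points with $t\ge1$ is closed, and is filtered by the closed sets $\{t\ge t_0\}$. The Thom isomorphism and induction over this filtration give $H^{2n}(W,W\setminus\Sigma)=0$. By the exact sequence of a triple, the restriction
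$$H^{2n}(W,W\setminus Z)\longrightarrow H^{2n}(W\setminus\Sigma,W\setminus Z)$$
is injective.

At a point of $Z_I\setminus\Sigma$ we have $w_i\neq0$ for $i\in I$, and $z_j\ne0$ for $j\le s$ with $j\notin I$. Near this point, the components of $\sigma$ are the defining equations of $Z_I$ multiplied by nowhere zero complex functions. Hence $\sigma$ is transverse there and induces the given coorientation. Both sides of (6) thus restrict to the Thom class of the closed submanifold $Z\setminus\Sigma$ of $W\setminus\Sigma$. This proves (6), and so (5).

**Step 2: all Chern classes.** Let $H$ be the hyperplane bundle on $\mathbb P^n$ and let $\eta=c_1(H)$. On $X\times\mathbb P^n$, the homomorphism $a\otimes1:E\boxtimes H\to F\boxtimes H$ is NC. Its quotient bundles are $Q_k\boxtimes H$ on $Y_k\times\mathbb P^n$. Applying (5) to it gives
$$\sum_{m=0}^n c_m(F)\,\eta^{n-m}=\sum_{m=0}^n\Big(\sum_k j_{k*}c_{m-k}(Q_k)\Big)\eta^{n-m}.$$
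The classes $1,\eta,\dots,\eta^n$ form a basis of $H^*(X\times\mathbb P^n)$ over $H^*(X)$. Comparing coefficients finishes the proof. ∎

## 4. The K-theory class

We use representable complex K-theory and the standard difference construction [S]. A bounded complex of vector bundles on a manifold $W$, exact outside a closed set $Z$, has a class in $K(W,W\setminus Z)$. This class is natural, additive and multiplicative. It is invariant under homotopies of complexes that are exact outside $Z$.

We recall the definition of $\iota_!$. Choose a smooth injective map $h$ from $\widetilde V$ to the open unit ball of some $\mathbb C^l$. Then
$$e=(\iota,h):\widetilde V\longrightarrow X\times\mathbb C^l$$
is a closed embedding with normal bundle $N\oplus\mathbb C^l$. Its Gysin map $e_!$ is defined by the Koszul Thom class. The Thom class $\beta$ of $\mathbb C^l$ is represented by Clifford multiplication $\gamma(u):\Lambda^-\to\Lambda^+$. This map depends real-linearly on $u\in\mathbb C^l$ and is invertible for $u\ne0$. By Bott periodicity, $\iota_!$ is characterized by
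$$\iota_!(\xi)\boxtimes\beta=e_!(\xi)\quad\text{in }K\big(X\times\mathbb C^l,\ X\times\{|u|>1\}\big).\tag{7}$$

**Theorem 4.1.** *For every NC homomorphism, $[F]-[E]=\iota_![C]$.*

*Proof.* Regard $a$ as a two-term complex with $F$ in even degree. We deform its product with $\beta$ so that the branches separate in the $\mathbb C^l$ direction.

**Step 1: the deformation.** In a chart $U$, extend the restriction of $h$ to the branch $\{z_i=0\}$ to a smooth map $h_i:U\to\mathbb C^l$. The matrix
$$\operatorname{diag}\big(\gamma(h_1),\dots,\gamma(h_s),0,\dots,0\big),$$
used on both $E$ and $F$, is a chain map $a\otimes\Lambda^-\to a\otimes\Lambda^+$ over $U$. Patch these by a partition of unity to get a global chain map $A$. Each local map, and hence $A$, has the following property.

> $(*)$ On the kernel and cokernel (3), the induced map is the direct sum of the maps $1\otimes\gamma(h(b))$, for $b\in\iota^{-1}(x)$.

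For $0\le t\le1$, let $\mathcal C_t$ be the mapping cone of $1\otimes\gamma(u)-tA$ on $X\times\mathbb C^l$. A cone is exact precisely when the chain map is an isomorphism on homology. By $(*)$, the map on homology at $(x,u)$ is the direct sum of the maps $1\otimes\gamma(u-th(b))$. So $\mathcal C_t$ is exact at $(x,u)$ unless $u=th(b)$ for some $b\in\iota^{-1}(x)$.

In particular, every $\mathcal C_t$ is exact where $|u|>1$, and $\mathcal C_1$ is exact outside $e(\widetilde V)$. The complex $\mathcal C_0$ represents $([F]-[E])\boxtimes\beta$. By (7) and excision, it remains to identify the class of $\mathcal C_1$ near $e(\widetilde V)$ with $[C]$ times the Thom class.

**Step 2: splitting off one branch.** Let $\pi:N\to\widetilde V$ be the projection. Extend $\iota$ to a local diffeomorphism $\psi:\mathcal N\to X$, where $\mathcal N$ is a neighbourhood of the zero section, inducing the identity on normal bundles. Then
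$$(\nu,u')\longmapsto\big(\psi(\nu),\,u'+h(\pi\nu)\big)\tag{8}$$
restricts to a tubular neighbourhood embedding for $e$. Pull back $a$ and $A$ to $\mathcal N$, which we shrink as needed. The zero section is now a distinguished branch of $a$.

Cover $\mathcal N$ by charts in which the zero section is $\{z_1=0\}$. Patch the chain endomorphisms $\operatorname{diag}(1,0,\dots,0)$ to a chain endomorphism $\Pi$ of $a$.

At a point of the zero section, $\Pi$ acts on $E$ as a convex combination of rank one projections with the same image. It acts on $F$ as a convex combination of rank one projections with the same kernel. In both cases it is itself a rank one projection. So near the zero section the spectral projection
$$R=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-\Pi)^{-1}\,d\zeta$$
is a chain idempotent, of rank one on both $E$ and $F$.

On the spaces (3), $\Pi$ projects onto the summand of the distinguished branch. It acts as zero at points off that branch. The same is therefore true of $R$.

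Thus $a=a'\oplus a''$, where $a':E'\to F'$ is the image of $R$. The kernel and cokernel of $a''$ are the sums in (3) over the other branches. Along the zero section, $E'=K$ and $F'\cong C$. In a chart, choose generators of $E'$ and $F'$ with first coordinate 1. Comparing first coordinates in (2) shows that $a'=z_1$ in these generators.

So $a'$ vanishes transversely along the zero section, with derivative (4). Near the zero section, the linear homotopy from $a'$ to its derivative creates no new zeros. Hence $a'$ represents $[C]$ times the Thom class of $N$.

**Step 3: splitting the cone.** The chain map
$$A'=R\otimes\gamma(h\circ\pi)+(1-R)A(1-R)$$
also satisfies $(*)$. So does every convex combination of $A$ and $A'$. We may therefore replace $A$ by $A'$ in the tubular neighbourhood, without changing the class of $\mathcal C_1$ supported on $e(\widetilde V)$.

The cone now splits into two summands. In the coordinates (8), the first is the tensor product of the complexes $a'$ and $\gamma(u')$. It represents $[C]$ times the Thom class of $N\oplus\mathbb C^l$.

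The second summand is exact outside $e(\widetilde V)$, because the whole cone is. At $e(b_0)$, its map on homology is a direct sum of maps $1\otimes\gamma(h(b_0)-h(b))$ with $b\ne b_0$. These are invertible because $h$ is injective. So the second summand is exact everywhere. ∎

*Proof of Theorem B.* By Lemma 2.1 and (4), $C\cong N$. Theorem 4.1 gives the first identity. The transpose $a^*:F^*\to E^*$ is NC, with the same branches and the same complex normal bundle. Its cokernel line bundle is $K^*$, which is trivial. This gives the second identity.

The class $\iota_!1$ is the image of $[\iota]$ under the Conner–Floyd map from complex cobordism to K-theory. So it depends only on $[\iota]$. The normalization of $V\cup V'$ is $\widetilde V\sqcup\widetilde V'$, so the last formula of Theorem B holds in K-theory.

Finally, let $\dim_{\mathbb R}X=2n$. The map $BU(k)\to BU$ is $(2k+1)$-connected. Hence complex bundles of rank $k\ge n$ on $X$ with the same K-theory class are isomorphic. This gives both isomorphism statements. ∎

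## 5. The upper bound on the torsion

Let $\rho_k$ be the permutation representation of the symmetric group $\mathfrak S_k$ on $\mathbb C^k$. We use Nakaoka's stability theorem [N], reproved in [K]:

> The map $H_j(\mathfrak S_{k-1};\mathbb Z)\to H_j(\mathfrak S_k;\mathbb Z)$ is an isomorphism for $k>2j$.

**Lemma 5.1.** *Let $i\ge1$. If a prime power $q>1$ divides the order of $c_i(\rho_k)\in H^{2i}(B\mathfrak S_k)$, then $q\le k$ and $\varphi(q)\le i$.*

*Proof.* Let $q$ be a power of the prime $p$. A Sylow $p$-subgroup of $\mathfrak S_k$ is a product of iterated wreath products $G_t$ with $p^t\le k$. Here $G_0=1$, and $G_t$ contains the product of $p$ copies of $G_{t-1}$ with index $p$. By induction, using the split Künneth sequence and the transfer, $p^t$ annihilates $H^{>0}(BG_t)$.

Restriction to a Sylow subgroup is injective on $p$-primary torsion. Using Künneth again, we conclude that $H^{>0}(B\mathfrak S_k)$ can contain an element of order $q$ only if $q\le k$.

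We have $H^{2i}(B\mathfrak S_k)\cong\operatorname{Ext}(H_{2i-1}(\mathfrak S_k),\mathbb Z)$. By stability, this group is isomorphic to $H^{2i}(B\mathfrak S_{4i-2})$ when $k\ge4i-2$. Therefore
$$q\le\min(k,\,4i-2).\tag{9}$$

Let $\ell>0$ be prime to $k!$. A permutation and its $\ell$-th power have the same fixed points, so the Adams operation $\psi^\ell$ fixes $\rho_k$. The splitting principle gives $c_i(\psi^\ell\rho_k)=\ell^ic_i(\rho_k)$. Hence $\ell^i\equiv1\pmod q$. Every unit modulo $q$ is represented by such an $\ell$. So the exponent of $(\mathbb Z/q)^\times$ divides $i$.

This exponent is $\varphi(q)$ unless $q=2^b\ge8$, in which case it is $q/4$. In that case (9) gives $i>q/4$, and hence $i\ge q/2=\varphi(q)$. ∎

*Proof of Theorem C(a).* Let $s_i$ denote the degree $2i$ part of the inverse total Chern class. Then
$$\delta_l=\sum_{k+i=l,\ \ k\le r,\ \ i\ge1}j_{k*}s_i(P_k).$$
The bundle $P_k$ is pulled back from the bundle of $\rho_k$ on $B\mathfrak S_k$. The class $s_i$ lies in the ideal generated by $c_1,\dots,c_i$. By Lemma 5.1, $s_i(P_k)$ is annihilated by the lcm of the prime powers $q$ with $q\le k$ and $\varphi(q)\le i$. If $l\le m$, each such $q$ divides $M(m,r)$. Hence $M(m,r)\delta_l=0$ for $l\le m$.

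If $\dim_{\mathbb R}X=2n$, then $H^{2n}(X)$ is torsion-free because $X$ is oriented. So $\delta_n=0$, and
$$M(n-1,r)\,\delta(V)=0.\tag{10}$$
Theorem A gives
$$\Delta=c\big(TX(-\log V)\big)\,v(V)^{-1}\,\delta(V).\tag{11}$$
Both assertions follow. ∎

The factor multiplying $\delta(V)$ in (11) is a unit. So $\Delta$ and $\delta(V)$ have the same additive order. The same holds for their truncations to degrees $\le2m$.

## 6. Sharpness

### 6.1 Divisors with prescribed monodromy

Let $G\subset\mathfrak S_k$, and let $\widetilde B\to B$ be a principal $G$-cover of a symplectic manifold. Put
$$X=\big(\widetilde B\times(\mathbb P^1)^k\big)/G,\qquad V=\{\text{some }\mathbb P^1\text{-coordinate equals }0\}/G,\tag{12}$$
where $G$ permutes the factors. The product symplectic form descends to $X$. Locally over $B$, the divisor $V$ is the product of the base with a simple crossings complex divisor in $(\mathbb P^1)^k$. So it is an NC symplectic divisor of depth $k$. If $B$ is smooth projective, so is $X$, and $V$ is algebraic.

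Let $f:X\to B$ be the projection. We have $Y_k=B$ and $P_k=\widetilde B\times_G\mathbb C^k$.

**Lemma 6.1.** *For the pair (12), $f_*\delta(V)=c(P_k)^{-1}-1$.*

*Proof.* For $l<k$, let $B_l\to B$ be the cover associated with the $G$-set of $l$-element subsets of $\{1,\dots,k\}$. The map $f\circ j_l$ factors through a bundle $Y_l\to B_l$ with fibre $(\mathbb P^1)^{k-l}$, and $P_l$ is pulled back from $B_l$. A pulled-back class integrates to zero along a fibre of positive dimension. So $f_*j_{l*}$ annihilates every characteristic class of $P_l$. The remaining term has $l=k$, and $f\circ j_k$ is the identity. ∎

### 6.2 The base manifolds

Let $q\ge2$, and let $G$ be the group of $q$-th roots of unity. Let $y\in H^2(BG)\cong\mathbb Z/q$ be the first Chern class of the standard character. We also write $y$ for its pullback to the base of a principal $G$-cover.

**Lemma 6.2.** *Let $d\ge1$. There is a principal $G$-cover $\widetilde B\to B$ for which $y^d\in H^{2d}(B)$ has order $q$, where $B$ may be chosen to be either*

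*(i) a connected smooth projective variety, or*

*(ii) a closed connected symplectic manifold of real dimension $2d+2$.*

*Proof.* Give $\mathbb P=\mathbb P^{2d+1}$ coordinates $[x_0:\dots:x_d:w_0:\dots:w_d]$. Let $\zeta\in G$ act by $[x:w]\mapsto[x:\zeta w]$. The action is free outside $L=\{x=0\}\cup\{w=0\}$, a union of two $d$-planes.

The forms $g(x)+g'(w)$ of degree $q$ are invariant and form a base-point-free linear system. Call a tuple $(f_0,\dots,f_d)$ of such forms *good* if it vanishes transversely and has no zero on $L$. By Bertini's theorem, the good tuples contain a nonempty Zariski open set. The zero set of a good tuple is a connected smooth complete intersection of dimension $d$, on which $G$ acts freely.

*(i)* Make this construction with $2d$ in place of $d$, and let $\widetilde B$ be the zero set of a good tuple. The Lefschetz theorem gives $H^j(\mathbb P,\widetilde B)=0$ for $j\le2d$. By the Serre spectral sequence, the same holds in Borel equivariant cohomology. Hence
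$$H_G^{2d}(\mathbb P)\longrightarrow H^{2d}_G(\widetilde B)=H^{2d}(\widetilde B/G)$$
is injective. The map $H^*(BG)\to H_G^*(\mathbb P)$ is injective because $\mathbb P$ has a fixed point. So $B=\widetilde B/G$ works.

*(ii)* We construct a symplectic mapping torus that is bordant to a lens space over $BG$. Consider the tuple $f^0$ given by
$$f_0^0=(x_1+\dots+x_d-d\cdot x_0)^q+w_0^q,\qquad f^0_j=x_j^q-x_0^q+w_j^q\quad(1\le j\le d).$$
It has no zero on $\{x=0\}$. At a zero on $\{w=0\}$ we may take $x_0=1$. Then $x_1,\dots,x_d$ are roots of unity with sum $d$, so all equal 1. Thus the only zero of $f^0$ on $L$ is $o=[1:\dots:1:0:\dots:0]$.

Choose a general good tuple $f^1$, with $f^1_0(o)\ne0$, and set $f^t=(1-t)f^0+tf^1$. The tuple $f^t$ is good for all but finitely many $t\in\mathbb C$. Regard this family as an invariant section $\sigma$ of $\mathcal O(q)^{\oplus(d+1)}$ over $\mathbb P\times\mathbb C$.

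Work in the chart $x_0=1$. At $(o,0)$, the Jacobian of $\sigma$ with respect to $(t,x_1,\dots,x_d)$ is triangular, with diagonal entries $f^1_0(o),q,\dots,q$. So it is invertible. Hence $\sigma$ is transverse near $(o,0)$, and $w\in\mathbb C^{d+1}$ is an equivariant local coordinate on its zero set. Also, $(o,0)$ is an isolated zero of $\sigma$ on $L\times\mathbb C$.

By compactness of $L$, there is a small closed disc $D\subset\mathbb C$ about 0 such that:

- $(o,0)$ is the only zero of $\sigma$ on $L\times D$;
- $f^t$ is good for all $t\in\partial D$.

Put
$$\widetilde T=\sigma^{-1}(0)\cap(\mathbb P\times\partial D),\qquad T=\widetilde T/G.$$
The manifold $\widetilde T$ fibres over the circle $\partial D$. Its fibres are connected complex submanifolds of $\mathbb P$ of dimension $d$.

The section $\sigma$ is already transverse near $L\times D$ and near $\mathbb P\times\partial D$. Elsewhere the action is free. Applying transversality on the quotient, perturb $\sigma$ away from these two sets to an invariant smooth section that is transverse on all of $\mathbb P\times D$. Remove a small invariant ball about $(o,0)$ from its zero set. The result is a compact oriented bordism from $\widetilde T$ to the standard sphere $S^{2d+1}$, with a free orientation-preserving $G$-action.

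So $T$ and the lens space $S^{2d+1}/G$ define the same class in $H_{2d+1}(BG)$, up to sign. Let $\alpha$ generate $H^1(BG;\mathbb Z/q)$. The class $\alpha y^d$ evaluates to a unit of $\mathbb Z/q$ on the lens space, and hence on $T$. Therefore $y^d$ has order $q$ in $H^{2d}(T)$.

Take $B=T\times S^1$, on which $y^d$ still has order $q$. Let $\theta=\arg t$, and let $\phi$ be the angle on $S^1$. On $\widetilde T\times S^1$, the form
$$\omega=\omega_{\mathrm{FS}}+\mathrm d\theta\wedge \mathrm d\phi$$
is closed and $G$-invariant. Its top power is $(d+1)\,\omega_{\mathrm{FS}}^d\wedge \mathrm d\theta\wedge \mathrm d\phi$. This is nowhere zero, because the Fubini–Study form is nondegenerate on the fibres of $\widetilde T\to\partial D$. So $\omega$ descends to a symplectic form on $B$. ∎

### 6.3 Proof of Theorem C(b) and (c)

Let $q>1$ be a power of a prime $p$, and put $d=\varphi(q)$. Embed the cyclic group $G$ in $\mathfrak S_q$ by its regular action. Apply (12), with $k=q$, to a cover from Lemma 6.2.

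The bundle $P_q$ comes from the regular representation of $G$. So $c(P_q)=\prod_{j=0}^{q-1}(1+jy)$. As polynomials with integer coefficients,
$$\prod_{j=0}^{q-1}(1+jy)\equiv(1-y^{p-1})^{q/p}\equiv1-y^d\pmod p .$$
Hence $s_d(P_q)=uy^d$ for an integer $u\equiv1\pmod p$. By Lemma 6.1,
$$f_*\delta_{q+d}=uy^d,$$
and this class has order $q$. Thus $V$ has depth $q$, and the order of $\delta_{q+\varphi(q)}$ is divisible by $q$.

For (c), use Lemma 6.2(i) for each prime power $q\le r$ with $q+\varphi(q)\le m$, and apply (11).

For (b), let $q\le r$ and $q+\varphi(q)\le n-1$. Lemma 6.2(ii) gives a closed connected symplectic $X$ of real dimension $2(q+\varphi(q)+1)\le2n$. Replace $B$ by its product with a symplectic torus to reach dimension exactly $2n$. This does not change the order of $y^d$. By (11), any integer annihilating $\Delta$ for this pair is divisible by $q$. Taking all such $q$ proves (b). ∎

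## 7. Blowups

Let $(X,V)$ be an almost complex or complex NC pair of real dimension $2n$, with $V^{(r+1)}=\emptyset$. Let $\pi:\widetilde X\to X$ be the blowup along $V^{(r)}$. Write $\mathbb E$ for the exceptional divisor and $\overline V$ for the proper transform of $V$. By [TMZ, Lemma 1.3], $(\widetilde X,\overline V\cup\mathbb E)$ is an NC pair, and
$$T\widetilde X\big(-\log(\overline V\cup\mathbb E)\big)\cong\pi^*TX(-\log V).\tag{13}$$
The blowup separates the $r$-fold intersections, so $\overline V$ has depth at most $r-1$.

**Corollary D.** *In $H^*(\widetilde X;\mathbb Z)$,*
$$\frac{c(T\widetilde X)}{\widehat v(\overline V)\,(1+\mathrm{PD}[\mathbb E])}=\pi^*\!\left(\frac{c(TX)}{\widehat v(V)}\right).$$
*The same formula with $v$ in place of $\widehat v$ holds after multiplication by $M(n-1,r)$. This is the least positive integer that works for all such blowups in real dimension $2n$ with centre of complex codimension at most $r$.*

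The version with $v$ is [TMZ, Corollary 1.4]. It is proved there over $\mathbb Q$, and over $\mathbb Z$ under a simple crossings or torsion hypothesis.

*Proof.* Suppose $V_1$ and $V_2$ have no common branch and their union is NC. Then $Y_k(V_1\cup V_2)$ is the disjoint union of the transverse fibre products $Y_i(V_1)\times_XY_{k-i}(V_2)$. On each of them, the permutation bundle is the sum of the two pulled-back permutation bundles. Hence $\widehat v(V_1\cup V_2)=\widehat v(V_1)\,\widehat v(V_2)$. The displayed formula now follows from (13) and Theorem A.

With $v$ in place of $\widehat v$, the difference of the two sides is therefore
$$\pi^*c\big(TX(-\log V)\big)\left(\frac{\delta(\overline V)}{v(\overline V)}-\pi^*\frac{\delta(V)}{v(V)}\right).\tag{14}$$
By (10), it is annihilated by $M(n-1,r)$.

For sharpness, take the $2n$-dimensional example of depth $q$ from §6.3. Choose a regularization and a compatible almost complex structure, and blow up $V^{(q)}$. The first term in the parentheses of (14) is annihilated by $M(n-1,q-1)$, which is not divisible by $q$. The second term has order divisible by $q$, since $\pi$ has degree one and so $\pi^*$ is injective. Hence the order of (14) is divisible by $q$. ∎

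**Remark.** In the Enriques surface example of [TMZ, §7], formula (1) first fails in $H^6$, where $\delta_3=j_{2*}c_1(P_2)\ne0$. That section also lists the $H^4$ part of the blowup formula among the identities that fail. Since $\delta_1=\delta_2=0$, (14) shows that this part holds. The discrepancy found there is 2-torsion, and it enters that identity with coefficient 2.
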